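\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,xspace,parskip}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbbm 1}
\newcommand{\mH}{\mathcal H}
\newcommand{\mR}{\mathfrak R}
\newcommand{\mB}{\mathfrak B}
\newcommand{\Ada}{\texttt{AdaAudit}\xspace}

\title{Adaptive Costly Audits without Priors:\\A Short Proof via One Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai, Blanchard and Jaillet introduced \Ada, a mechanism that allocates a resource to $K$ strategic agents over $T$ rounds using neither money nor priors. Their main theorem asserts that it has a Perfect Bayesian Equilibrium with regret at most $K^2$ and $O(K^3\log T/c)$ expected audits, where $c$ is a lower bound on one agent's utility. We give a short proof of these bounds. One coupling of equilibrium play with the agents' truthful deviations controls the regret, the gain from lying, and the number of misallocated rounds. A second-moment bound then controls the audits.

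We also show that the statement needs a correction. The original proof presupposes that an equilibrium exists, and we give a three-agent instance that has none. Our proof yields the full bounds for the unmodified mechanism under an explicit existence hypothesis. It yields them on every instance, without that hypothesis, once reports are rounded to an arbitrarily fine finite grid.
\end{abstract}

\section{Introduction}

Suppose a planner must hand out one item in each of $T$ rounds, cannot charge for it, and knows nothing about how the agents' utilities are distributed. Its only check on a claim is to audit the winner after the item has been used. \citet{DBJ}, henceforth DBJ, proposed a mechanism for this problem called \Ada. It permanently excludes any winner caught exaggerating, and it audits an agent less often when she has more to lose from exclusion.

The mechanism is short, but its analysis is long. A main obstacle is that an agent may \emph{under-report}, hoping that a lying rival will win and be excluded. This distorts the win frequencies from which audit probabilities are computed. DBJ first bound the equilibrium values of alive and eliminated agents. They then use a second family of deviations to weigh each under-report against the benefit of a rival's elimination. Finally, they control the estimates by Chernoff bounds at dyadic times. We ask:
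\begin{center}
\textbf{\textit{(Q): Can one incentive argument deliver both the regret bound and the audit bound?}}
\end{center}

\subsection{Our Contributions}

\begin{itemize}
\item \textbf{One Coupling.} The answer is yes. Suppose an agent wins a round without lying, although someone else values the item more. Then \emph{each of the two} would win that round by switching to truthful reports, so the round is counted twice in the sum of the truthful deviations. In equilibrium, the expectation of this sum cannot exceed the expected welfare. Such rounds must therefore be rare. The same inequality bounds every agent's value from both sides (Lemma~\ref{lem:coupling}), and we never need to ask why an agent under-reports.

\item \textbf{A Necessary Correction.} As printed, Theorem~2 of DBJ is false, because \Ada need not have any Perfect Bayesian Equilibrium (Theorem~\ref{thm:none}). So we cannot prove that literal statement. Its proof starts from an equilibrium of an auxiliary game whose existence is not established.

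\item \textbf{The Full Bounds.} Theorem~\ref{thm:main} gives both bounds for the unmodified mechanism, with the existence hypothesis made explicit. It also gives them for all distributions allowed by DBJ, with no existence hypothesis, if the planner rounds reports to a fine grid. In both cases the equilibrium is exact and holds at every history.
\end{itemize}

Section~\ref{sec:analysis} contains the whole proof of Theorem~\ref{thm:main}. It uses no result of DBJ and does not depend on the counterexample.

\section{Related Literature}

\subsection{Non-Monetary Allocation and Costly Verification}

With known priors, repeated allocation without money can be made nearly efficient through artificial currencies \citep{GBI} or promised utilities \citep{BGS}. Costly verification originates with \citet{Townsend}. \citet{BDL} brought it to allocation without transfers, and \citet{MZ} studied verification after the allocation.

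The closest work is DBJ, and we know of no other proof of their bounds. The model, the mechanism, the auxiliary game and the flagging rule below are theirs. So are the idea of bounding values through truthful play, the deterrence calculation in Lemma~\ref{lem:pbe}, and the split of audits according to whether an estimate has been adopted. In the numbering of their May 2026 version, our Lemma~\ref{lem:coupling} replaces their Lemmas~11 and~14. Our Lemma~\ref{lem:pbe} replaces their Theorem~12 and Lemma~17, and one second-moment bound replaces their Claims~15 and~16. DBJ also treat imperfect audits, which we do not consider.

\subsection{Deviation Arguments and Equilibrium Existence}

Summing one deviation per player is the smoothness method \citep{Roughgarden,ST}. Utility guarantees that add up to the efficient welfare are also central to the dynamic mechanisms of \citet{Csoka21,Csoka25}. Our addition is to keep the slack in this sum and use it to count misallocations.

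Games with a continuum of bids and fixed tie-breaking are known to lack equilibria in some cases \citep{JSSZ}. For finite action sets we use the existence theorem of \citet{MW}, stated in Section~\ref{sec:exist}.

\section{Setup: Repeated Allocation with Audits}

There are $K\ge2$ agents and $T$ rounds, and we write $[K]=\{1,\dots,K\}$. In round $t$, agent $i$ privately draws a utility $u_{t,i}\in[0,1]$ from a distribution $\mathcal U_i$. All draws are independent. The agents know the distributions, and the planner does not.

The agents simultaneously submit reports $v_{t,i}\in[0,1]$. The planner chooses a winner $i_t\in[K]\cup\{0\}$, where $0$ means no allocation and $u_{t,0}=0$. It may then audit the winner ($o_t=1$, and otherwise $o_t=0$), which reveals $u_{t,i_t}$. Last, it may put a question to all agents simultaneously. Reports, winners, audits, audit results and answers are public.

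\begin{assumption}[Minimum Utility]\label{as:c}
For a public constant $c\in(0,1]$, some agent $i_0$ has utility at least $c$ almost surely.
\end{assumption}

A strategy chooses reports and answers as measurable functions of the agent's observations and fresh private randomness. Let $\mH_t$ be the complete history before round $t$, including past utilities. The value of agent $i$ under a profile $\pi$ is
\[
V_i^\pi(\mH_t)=\E_\pi\Big[\sum_{s=t}^T u_{s,i}\1[i_s=i]\ \Big|\ \mH_t\Big].
\]

\begin{definition}[Perfect Bayesian Equilibrium, as in DBJ]
A profile $\pi$ is a PBE if $V_i^{(\pi_i',\pi_{-i})}(\mH_t)\le V_i^\pi(\mH_t)$ for every agent $i$, strategy $\pi_i'$, round $t$ and history $\mH_t$.
\end{definition}

The regret and the expected number of audits are
\[
\mR_T=\E\sum_{t=1}^T\Big(\max_{i\in[K]}u_{t,i}-u_{t,i_t}\Big),
\qquad
\mB_T=\E\sum_{t=1}^T o_t .
\]

\section{The \Ada Mechanism and Main Result}

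\subsection{The Mechanism}

\Ada keeps a set $A$ of \emph{alive} agents, initially $[K]$, and estimates $\hat q_i$, initially $0$. An \emph{epoch} is a maximal run of rounds that start with the same alive set. Round $t$ runs as follows.
\begin{enumerate}
\item The alive agent with the highest report wins, provided that this report is at least $c$. Ties go to the larger index. If there is no such report, nobody wins and the round ends.
\item The winner $i$ is audited with probability
\[
\hat p_i=\min\Big\{1,\ \frac{4(1+K^2)}{(T-t)\,c\,\hat q_i}\Big\},
\]
read as $1$ if the denominator is zero. If the audit shows $v_{t,i}>u_{t,i}$, she is eliminated from $A$ and all estimates are reset to $0$.
\item If she survives and $\hat q_i=0$, the planner proposes the estimate $N/m$. Here the current round is the $m$-th of the epoch and is her $N$-th win in it.\footnote{DBJ's pseudo-code divides by $m+1$ in the first epoch. Our proof covers both conventions.} Each of the $K$ agents, alive or not, may \emph{flag} the proposal. It is adopted as $\hat q_i$ if nobody does.
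\end{enumerate}

\paragraph{Report Precision.}
We treat the original mechanism and its rounded versions together. Let $\Gamma$ be either $[0,1]$ or a finite subset of it containing $0$ and $c$. Put $r(x)=\max\{g\in\Gamma:g\le x\}$, and require that $x-r(x)\le1/T$ for all $x\in[0,1]$. For example, any finite $\Gamma$ containing $c$ and $0,1/T,2/T,\dots,1$ qualifies.

The mechanism $\Ada_\Gamma$ applies $r$ to each report and then runs \Ada. For $\Gamma=[0,1]$ it is exactly \Ada. Neither the mechanism nor the strategies we construct use the discarded digits, so we regard reports as elements of $\Gamma$.

For an agent with utility $u$, a report $v$ is a \emph{lie} if $v>u$, and is \emph{honest} otherwise. The highest honest report, $r(u)$, is called \emph{truthful}.

\subsection{Main Result}

\begin{theorem}[Regret and Audits of \Ada]\label{thm:main}
Let the distributions satisfy Assumption~\ref{as:c}. Suppose that either
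\begin{itemize}
\item[(A)] $\Gamma=[0,1]$, and the auxiliary game of Definition~\ref{def:aux} and the game induced by \Ada each have some PBE; or
\item[(B)] $\Gamma$ is finite.
\end{itemize}
Then $\Ada_\Gamma$ has a PBE $\pi^*$ with
\[
\mR_T\le K^2,\qquad \mB_T\le\frac{46K^3(1+\ln T)}{c}.
\]
\end{theorem}

The first existence hypothesis in (A) is the one that DBJ's proof presupposes. The second is plainly necessary for the conclusion, and we use it only to define play after all $K$ agents have deviated at once. Without it, our proof still gives both bounds, together with the equilibrium inequality at every history reachable by a unilateral deviation. This includes the initial history, where DBJ's Theorem~12 checks that inequality.

\section{Analysis: One Coupling}\label{sec:analysis}

\subsection{Defining the Auxiliary Game}

For $A\subseteq[K]$, let the \emph{benchmark winner} $i_s^*(A)\in A\cup\{0\}$ be the winner of round $s$ if the alive set is $A$ and everyone is truthful. For $i\in A$, define
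\[
q_i(A)=\Pr\{i_s^*(A)=i\},\qquad \mu_i(A)=\E\big[u_{s,i}\1[i_s^*(A)=i]\big].
\]
An honest winner has utility at least $c$, and removing rivals only helps a truthful agent. Hence
\begin{equation}\label{eq:basic}
\mu_i(A)\ge c\,q_i(A),\qquad\text{and}\qquad \mu_i(A')\ge\mu_i(A)\ \text{ whenever } i\in A'\subseteq A.
\end{equation}

\begin{definition}[Auxiliary Game, after DBJ]\label{def:aux}
The state is the pair $(t,A)$. The item is allocated as in Step~1,\footnote{DBJ's Definition~8 does not mention the threshold $c$, but their proofs use the same allocation rule in both games.} and a winner who lied is always eliminated. There are no estimates or flags. An agent $i\in A$ is \emph{restricted} if
\[
(T-t)\,c\,q_i(A)\ge1+K^2,
\]
and a restricted agent may not lie. Reports depend only on the state, the agent's current utility and fresh private randomness. A PBE is a profile under which no agent gains, from any state, by switching to another such strategy.
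\end{definition}

Fix a PBE $\sigma$ of the auxiliary game and a PBE $\pi^\circ$ of the game induced by $\Ada_\Gamma$. They exist by hypothesis in case (A), and by Section~\ref{sec:exist} in case (B). Let $W_i(t,A)$ be agent $i$'s value under $\sigma$ from state $(t,A)$. It is $0$ if $i\notin A$ or $t=T+1$.

\subsection{Values and Misallocations under the Auxiliary-Game PBE}

Play $\sigma$ from a state $(t,A)$, and let $n=T-t+1$. Write $i_s^*=i_s^*(A)$ for all $s\ge t$, with $A$ held fixed. Let $\tau$ be the first round with an elimination, or $T+1$ if there is none. Call a round $s\in[t,\tau)$ \emph{misallocated} if $i_s\ne i_s^*$, and let $M$ be the number of such rounds.

\begin{lemma}[Coupling Lemma]\label{lem:coupling}
We have $\E M\le K^2/c$, and for every $i\in A$,
\[
0\ \le\ W_i(t,A)-n\mu_i(A)+(K-1)\ \le\ K^2 .
\]
\end{lemma}

\begin{proof}
Call the middle expression $x_i$. For $j\in A\cup\{0\}$, let $M_j$ count the misallocated rounds with $i_s=j$, so that $M=\sum_j M_j$. Both claims follow from
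\begin{equation}\label{eq:key}
x_i\ge c\,\E M_i\quad(i\in A),\qquad\qquad \sum_{i\in A}x_i\le K^2-c\,\E M_0 .
\end{equation}

\emph{First inequality.} Consider a second play, with the same utilities and private randomness, in which $i$ is always truthful and the others follow $\sigma$. She is never eliminated. She collects utility from two disjoint sets of rounds.

First, she wins each round with $i_s^*=i$ unless a rival wins it by lying. That rival is then eliminated, so this happens at most $K-1$ times. These rounds give her at least $n\mu_i(A)-(K-1)$ in expectation.

Second, she wins every round before $\tau$ that she wins in the equilibrium play. To see this, suppose both plays start a round $s<\tau$ with alive set $A$. Her rivals then make the same reports in both, and the equilibrium winner, if any, is honest. If that winner is $i$, her truthful report is at least as high, so she wins again. Otherwise, changing her report either makes her the winner or leaves the outcome unchanged. In every case nobody is eliminated, so the claim follows by induction on $s$. In particular she wins the $M_i$ misallocated rounds with $i_s=i$, and each is worth at least $c$.

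This deviation is not profitable, so $W_i(t,A)\ge n\mu_i(A)-(K-1)+c\,\E M_i$.

\emph{Second inequality.} We bound the welfare of the equilibrium play. In a round with $i_s^*\ne0$, every agent of $A$ has utility at most $u_{s,i_s^*}+1/T$. If nobody wins such a round, its welfare is $0\le u_{s,i_s^*}-c$.

In a round with $i_s^*=0$, all utilities in $A$ are below $c$, so any winner has lied and is eliminated. Almost surely this requires $i_0\notin A$, so at most $K-1$ such rounds have a winner. Therefore
\[
\sum_{s=t}^T u_{s,i_s}\ \le\ \sum_{s=t}^T u_{s,i_s^*}+1+(K-1)-cM_0 .
\]
Taking expectations gives $\sum_{i\in A}\big(W_i(t,A)-n\mu_i(A)\big)\le K-c\,\E M_0$. Adding $|A|(K-1)\le K(K-1)$ completes the proof of \eqref{eq:key}.
\end{proof}

\subsection{Establishing the PBE Result}

Call a proposal for agent $i$ \emph{accurate} if it lies in $[q_i(A)/4,\,4q_i(A)]$, where $A$ is the alive set when it is made. Call a history \emph{clean} if every proposal adopted so far was accurate. Define $\pi^*$ as follows.
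\begin{itemize}
\item At a clean history, alive agents report according to $\sigma$, and all agents flag exactly the inaccurate proposals.
\item At any other history, all agents follow $\pi^\circ$.
\end{itemize}

\begin{lemma}[Equilibrium]\label{lem:pbe}
The profile $\pi^*$ is a PBE. From a clean history, play under $\pi^*$ stays clean, and the utilities, winners and alive sets have the same joint law as under $\sigma$.
\end{lemma}

\begin{proof}
An unclean history stays unclean, so the equilibrium inequality there is inherited from $\pi^\circ$. A clean history stays clean even if one agent deviates, because another agent flags every inaccurate proposal.

Consider a clean history with state $(t,A)$. Since $\hat q_j\le4q_j(A)$ for all $j\in A$, the formula for $\hat p_j$ and \eqref{eq:basic} give
\begin{equation}\label{eq:audit}
\hat p_j=1\ \text{ if $j$ is unrestricted},\qquad
\hat p_j\,(T-t)\mu_j(A)\ge1+K^2\ \text{ if $j$ is restricted}.
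\end{equation}
So if no restricted agent lies, every lying winner is eliminated and the round runs as in the auxiliary game. This proves the statement about laws, and shows that $V_i^{\pi^*}(\mH_t)=W_i(t,A)$.

We now show by backward induction on $t$ that no deviation gives an agent $i\in A$ more than $W_i(t,A)$. (An eliminated agent gets $0$ whatever she does.) Let $A'$ be the next alive set. By the induction hypothesis, however she flags and plays later, her payoff is at most the expectation of
\[
Z=u_{t,i}\1[i_t=i]+W_i(t+1,A').
\]

Suppose she is restricted, and put $b=(T-t)\mu_i(A)$. By Lemma~\ref{lem:coupling} and \eqref{eq:basic}, a truthful report guarantees $Z\ge b-(K-1)$. By Lemma~\ref{lem:coupling} and \eqref{eq:audit}, a winning lie gives, on average over the audit, at most
\[
1+(1-\hat p_i)(b+K^2-K+1)\ \le\ 1+b-(1+K^2)+(K^2-K+1)\ =\ b-(K-1).
\]
A losing lie has the same outcome as the truthful report, which is lower. So replacing her lies by truthful reports does not decrease $\E Z$.

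Thus, whether or not she is restricted, we may assume that her round-$t$ report is allowed in the auxiliary game. Then $\E Z$ is her payoff in that game from deviating at the single state $(t,A)$, which is at most $W_i(t,A)$.
\end{proof}

\subsection{Bounding Regret and Audits (Proving Theorem~\ref{thm:main})}

\paragraph{Regret.}
By Assumption~\ref{as:c}, the set $[K]$ almost surely has a nonzero benchmark winner. Hence $\sum_i\mu_i([K])\ge\E\max_i u_{1,i}-1/T$. Lemmas~\ref{lem:coupling} and~\ref{lem:pbe} give
\[
\mR_T=T\,\E\max_i u_{1,i}-\sum_iW_i(1,[K])\le1+K(K-1)\le K^2 .
\]

\paragraph{Audits.}
Let $L=\sum_{m=1}^T1/m\le1+\ln T$. At most $K$ epochs have a nonempty alive set. In each, define $i_s^*$ and $M$ from its starting state. Conditionally on the history at its start, $\E M\le K^2/c$ by Lemmas~\ref{lem:coupling} and~\ref{lem:pbe}. We sort the rounds that have a winner into three kinds.

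\emph{Kind 1: the round is misallocated or ends in an elimination.} There are at most $1+M$ such rounds per epoch, so at most $K(1+K^2/c)$ in total in expectation.

\emph{Kind 2: not of Kind 1, and the winner has a positive estimate.} If $\hat q_i>0$, then $\hat q_i\ge q_i(A)/4$. So, given the history before a round $t<T$, the probability that $i$ is the benchmark winner, wins, and is audited is at most
\[
q_i(A)\,\hat p_i\le\frac{16(1+K^2)}{(T-t)\,c}.
\]
Summing over agents and rounds, and allowing one audit in round $T$, gives at most $1+16K(1+K^2)L/c$ expected audits.

\emph{Kind 3: not of Kind 1, and the winner's estimate is zero.} Each such round produces a proposal. Condition on the history at the start of an epoch, and fix $i\in A$ with $q=q_i(A)>0$. Let $X_m$ indicate that $i$ is the benchmark winner for $A$ in the $m$-th round from that start, whether or not the epoch is still running. The $X_m$ are independent Bernoulli variables with mean $q$. Put $S_m=X_1+\dots+X_m$. Let $D_i$ count the epoch's misallocated rounds with $i\in\{i_s,i_s^*\}$, so that $\sum_iD_i\le2M$.

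Suppose round $m$ of the epoch is of Kind 3 and is her $N$-th win. Then $X_m=1$ and $|N-S_m|\le D_i$. If
\[
N\ge4D_i\qquad\text{and}\qquad|S_m-qm|\le qm/4,
\]
then $|N-qm|\le(N+qm)/4$, that is, $3q/5\le N/m\le5q/3$. The proposal is then accurate, even with denominator $m+1$, and is adopted. This happens at most once for $i$ in the epoch. The first condition fails for at most $4D_i$ of her wins. So the number of her Kind 3 rounds in the epoch is at most
\[
1+4D_i+\#\{m:\ X_m=1,\ |S_m-qm|>qm/4\}.
\]
Given $X_m=1$, the second moment of $S_m-qm$ is $(m-1)q(1-q)+(1-q)^2\le qm+1$. By Markov's inequality,
\[
\Pr\{X_m=1,\ |S_m-qm|>qm/4\}\ \le\ q\min\Big\{1,\frac{16(qm+1)}{(qm)^2}\Big\}\ \le\ \frac{32}{m},
\]
where we use the first term of the minimum if $qm<1$ and the second otherwise. Summing over $m$, agents and epochs gives at most $K(K+8K^2/c+32KL)$ such rounds in expectation.

Adding the three kinds, and using $K\ge2$ and $c\le1\le L$,
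\[
\mB_T\le1+K+K^2+\frac{9K^3}{c}+32K^2L+\frac{16K(1+K^2)L}{c}\le\frac{46K^3L}{c}.
\]

\subsection{Existence on a Finite Grid}\label{sec:exist}

It remains to supply $\sigma$ and $\pi^\circ$ in case (B). We use the following special case of \citet[Theorem~1]{MW}; see also \citet{Balder}.
\begin{quote}
A one-shot Bayesian game with finitely many players, finite action sets, independent types in $[0,1]$ and bounded measurable payoffs has a Bayesian Nash equilibrium in behavioral strategies.
\end{quote}

To construct $\sigma$, work backward in $t$. At each state, choose an equilibrium of the one-round game whose payoff is current utility plus the continuation value already constructed. A restricted agent chooses $a\in\Gamma$ and reports $\min\{a,r(u)\}$, so her action set does not depend on her type.

To construct $\pi^\circ$, let everyone flag every proposal. Since $K\ge2$, no single agent's flag matters. Choose reports by the same backward induction, without restrictions, taking as the state the round, the alive set, the estimates and the epoch's counters. There are finitely many such states.

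In both games, transitions and opponents' actions depend on the history only through the state. Backward induction therefore shows that no deviation, even a history-dependent one, exceeds the constructed values. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Hardness Result: An Equilibrium Need Not Exist}

For the unmodified mechanism, some existence hypothesis is unavoidable.

\begin{theorem}[Non-Existence]\label{thm:none}
Let $K=3$, $c=1/2$ and $\Gamma=[0,1]$. There are finitely supported distributions satisfying Assumption~\ref{as:c} for which \Ada has no PBE, for any $T\ge4$.
\end{theorem}

The proof is in Appendix~\ref{app:none}. In the instance, agent~3 sometimes reports exactly $c$, and she wins ties. Agents~1 and~2 each have a utility level at which they would lie to beat her, but would rather see the other one lie and be eliminated. Each then wants the lower of their two reports in the interval $(c,1]$, which has no least element.

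\section{Conclusion and Future Research}

Both guarantees of \Ada follow from comparing equilibrium welfare with the sum of the truthful deviations. The gap in the original statement concerns existence alone, and rounding reports closes it with no loss in either bound. It would be useful to know which distributions give the unrounded mechanism a PBE. We also leave open whether its regret bound can be reduced to $O(K)$.

\appendix

\section{An Instance without a PBE (Theorem~\ref{thm:none})}\label{app:none}

Multiply all utilities and reports by $200$, so that reports lie in $[0,200]$ and the threshold is $100$. Take
\[
u_1\text{ uniform on }\{3,6,72\},\qquad
u_2\text{ uniform on }\{9,32,121\},\qquad
u_3=\begin{cases}100&\text{with probability }1/3,\\200&\text{with probability }2/3.\end{cases}
\]
The means are $27$, $54$ and $500/3$. We call an agent's current utility her \emph{type}, and call a round \emph{open} if $u_3=100$. Agent~1 can win only by lying.

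In the last four rounds every winner is audited, whatever the estimates are. It suffices to study these rounds, numbered $1$ to $4$, after a history with all agents alive. Suppose a PBE exists. Statements about its play hold almost surely, given any complete history at the start of the round in question.

We work backward. In each of rounds $4,3,2$ we determine the outcome whenever agent~3 is alive. This shows that all values then depend only on the round and the alive set. So in the preceding round, as long as agent~3 survives, payoffs depend on reports only through who wins and whether she lied. We use three facts along the way.

\begin{itemize}
\item[(F1)] \emph{In rounds $1$ to $3$, an alive agent~3 wins every non-open round and never wins by lying. In particular, she does not report $200$ in an open round.}

With $n\in\{1,2,3\}$ further rounds, her value if she survives is at most $500n/3$. It is at least $(400(n-1)+500)/3$, since she can be truthful until the last round and then report $200$. These bounds exceed $100$ and differ by less than $100$. So she strictly prefers an honest win to any loss, and any loss to a winning lie. Reporting $200$ always wins, and reporting $0$ always loses.

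\item[(F2)] \emph{If agent~3 is eliminated in round $1$ or $2$, each remaining agent $j$ has continuation value at least $\E u_j$.}

By always reporting $200$, agent $j$ wins within two rounds. Only agent~2 can outrank her, and only by a lie.

\item[(F3)] \emph{Suppose that in round $1$ or $2$ agent~3 is alive, and the lowest type of each other alive agent never wins. Then agent~3 reports exactly $100$ in an open round, and those lowest types report at most $100$.}

Consider the positive-probability event that the other alive agents all have their lowest types. On it, a lie by agent~3 would win, contrary to (F1). A report below $100$ would leave the item unallocated, so she would gain by raising it to $100$. Given that she reports $100$, a higher report by a lowest type would make some lowest type win.
\end{itemize}

If agent~3 is the only alive agent, she wins all remaining rounds. We now treat the other alive sets that contain her.

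\paragraph{Rounds 4 and 3.}
Agent~3 wins round~4, since she can report $200$. In round~3, let $j$ be the highest-indexed other alive agent. By (F1), $j$ gets nothing in round~4, and she can win every open round by reporting $200$. So she wins exactly the open rounds. Her value is $\E u_j/3$, which is $9$ for $j=1$ and $18$ for $j=2$. If all three agents are alive, agent~1's value is $0$.

\paragraph{Round 2 with Alive Set $\{j,3\}$.}
A loss is worth $\E u_j/3$ to $j$, or more by (F2). So types $3$, $6$ and $9$ never win, and (F3) applies. In an open round, types $72$ and $32$ therefore win by lying, and type $121$ wins honestly. Agent~3 wins in all other cases. The values of $j=1$ and $j=2$ are, respectively,
\[
\tfrac23\cdot9+\tfrac19(9+9+72)=16,\qquad
\tfrac23\cdot18+\tfrac19\big(18+32+(121+18)\big)=33 .
\]

\paragraph{Round 2 with All Agents Alive.}
In equilibrium, a loss is worth $9$ to agent~1 if agent~2 is eliminated, and $0$ otherwise. So type $72$ wins every open round in which agent~2 reports below $200$, since she could report $200$.

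A loss is worth $18$ to agent~2, or more if agent~3 is eliminated. So type $9$ never wins. Types $32$ and $121$ never make a lie below $200$, because raising it to $200$ would profitably turn losses to type $72$ into wins.

Hence any loss that agent~1 could turn into a win by reporting $200$ is worth $0$ to her. Whatever her type, she therefore wins every open round in which agent~2 reports below $200$. It follows that types $32$ and $121$ report $200$, while type $9$ does not. The values of agents~1 and~2 are, respectively,
\[
\tfrac19\cdot27+\tfrac29\cdot9=5,\qquad
\tfrac79\cdot18+\tfrac19(32+121)=31 .
\]

\paragraph{Round 1.}
The value of a loss now depends as follows on who is eliminated.
\begin{center}
\begin{tabular}{l|ccc}
 & nobody & the other of agents 1, 2 & agent 3\\\hline
agent 1 & $5$ & $16$ & $\ge27$\\
agent 2 & $31$ & $33$ & $\ge54$
\end{tabular}
\end{center}
So types $3$ and $9$ never win. By (F3), they report at most $100$, and agent~3 reports $100$ in open rounds. In non-open rounds she reports $200$, since otherwise type $72$ would gain by reporting $200$. Agents~1 and~2 thus affect the outcome only in open rounds, and only through reports above $100$. Let $v_1,v_2$ be their equilibrium reports, which are independent. We measure gains relative to reporting $0$, conditionally on an open round.

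For type $32$, a report $v>100$ gains
\[
(32-31)\Pr\{v_1\le100\}-(33-32)\Pr\{100<v_1\le v\}.
\]
The supremum is $\Pr\{v_1\le100\}\ge1/3$, approached as $v\downarrow100$. So her equilibrium report $v$ almost surely exceeds $100$ and satisfies $\Pr\{100<v_1\le v\}=0$. By independence, almost every equilibrium report of agent~1 above $100$ beats type $32$ with probability one.

Type $6$ gains $6-5=1$ by displacing an honest winner, and loses $16-6=10$ by displacing a lying agent~2. Her equilibrium reports above $100$ therefore gain at most $\frac23-\frac{10}3<0$, and her other reports gain $0$. Yet as $v\downarrow100$, her gain from reporting $v$ tends to $\Pr\{v_2\le100\}\ge1/3$. So she has a profitable deviation, a contradiction. \qed

\end{document}
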